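# A Short Proof of Kemeny's Theorem for Markov Processes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Run a positive recurrent Markov process until it hits a state drawn independently from its stationary distribution. P.J. Fitzsimmons has shown, for Hunt processes in duality that hit points, that the mean length of this run is the same from every initial state. We give a short proof. A discounted version of the mean is written as an average against the resolvent, and is then squeezed between two quantities with the same limit. No exceptional set arises, and finite and infinite means are treated together. A supplementary argument shows that the dual process is not needed.

*AMS 2020 Mathematics Subject Classification:* Primary 60J25; Secondary 60J10, 60J45.

*Keywords and phrases:* Kemeny's constant; hitting time; resolvent; Hunt process; duality.

## 1. Introduction

Consider a Markov process $X$ on a state space $E$ that has a stationary distribution $\pi$ and reaches every state from every state. Writing $T_z$ for the hitting time of $z$, put
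$$
K(x):=\int_E \mathbf E^x[T_z]\,\pi(dz),\qquad \kappa:=\int_E \mathbf E^\pi[T_z]\,\pi(dz).
\tag{1.1}
$$
Kemeny and Snell [**7**; Thm. 4.4.10] found that $K\equiv\kappa$ for finite Markov chains. Doyle [**3**] explained this by the maximum principle. Countable chains are treated in [**1**], and one-dimensional diffusions in [**8**]. The theorem that concerns us is that of Fitzsimmons [**5**; Thm. (4.13)]: for Hunt processes in duality, $K$ is everywhere equal to the constant $\hat\kappa$ of the dual process.

The proof in [**5**] has two stages. Time reversal and a mean occupation formula give the result off a $\pi$-null set. This stage needs the finiteness of mean hitting times, which is drawn from excursion theory and an ergodic theorem. The null set is then removed by means of the fine topology, a uniform bound on mean hitting times, Khas'minskii's lemma, and a sequence of time changes.

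Our proof works at one fixed starting point $x$ and uses none of these steps. It rests on two relations satisfied by the law $R_\alpha(x,\cdot)$ of $X$ at an independent exponential time of rate $\alpha$:
$$
\mathbf E^\pi[e^{-\alpha T_z}]\,R_\alpha(x,dz)=\mathbf E^x[e^{-\alpha T_z}]\,\pi(dz),
\qquad
\mathbf E^\pi[e^{-\alpha T_x}]\,R_\alpha(x,dz)\le\pi(dz).
\tag{1.2}
$$
The theorem follows from these by monotone convergence as $\alpha\downarrow0$.

The ingredients are classical. The equality in (1.2) is the formula for the equilibrium potential of a point (cf. [**2**; Sect. VI.4]), and the inequality is an instance of the strong Markov property. Like [**5**], we use Hunt's switching identity and approximate $K$ by Laplace transforms. The nearest earlier arguments are for finite chains. Fredes and Marckert [**6**; Sect. 1] sum a first-passage decomposition of the resolvent over the target state and then differentiate. Bini et al. [**1**; Sect. 3] do something similar with a fixed time horizon, and they point out in their section 4 the difficulty of exchanging limit and sum when $E$ is infinite. Our contribution is to arrange the identity so that all terms are positive, and to notice that the inequality in (1.2) then justifies the limit.

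Section 2 illustrates the idea on finite chains and is not used later. Section 3 contains the whole proof of Fitzsimmons' theorem. In section 4 we derive the equality in (1.2) directly, which removes the duality hypothesis. Section 5 gives an example with no Hunt dual.

**Notation.** For a measure $\mu$ and a kernel $R$ we write $\mu(f)=\int f\,d\mu$ and $Rf(x)=\int R(x,dz)f(z)$. Functions are universally measurable, and measures are completed when necessary. Integrals of positive functions may be infinite.

## 2. Markov Chain

Let $X$ be an irreducible discrete-time chain on a finite set $E$, with transition matrix $P$, and let $D_z:=\min\{n\ge0:X_n=z\}$.

**(2.1) Proposition** [**7**]**.** *For each $x\in E$, $\ \sum_z\pi_z\mathbf E^x[D_z]=\sum_z\pi_z\mathbf E^\pi[D_z]$.*

*Proof.* For $0<s<1$ the matrix $R_s:=(1-s)\sum_{n\ge0}s^nP^n$ is stochastic and $\pi R_s=\pi$. As in [**6**], splitting the path at $D_z$ gives $R_s(x,z)=\mathbf E^x[s^{D_z}]R_s(z,z)$. Averaging over $x$ gives $\pi_z=\mathbf E^\pi[s^{D_z}]R_s(z,z)$. Eliminate the diagonal term:
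$$
\mathbf E^x[s^{D_z}]\,\pi_z=\mathbf E^\pi[s^{D_z}]\,R_s(x,z).
\tag{2.2}
$$
Sum over $z$, subtract from $1$, and divide by $1-s$:
$$
\sum_z\pi_z\,\frac{1-\mathbf E^x[s^{D_z}]}{1-s}=\sum_zR_s(x,z)\,\frac{1-\mathbf E^\pi[s^{D_z}]}{1-s}.
$$
Now let $s\uparrow1$, noting that $R_s(x,z)\to\pi_z$ by (2.2). ∎

## 3. Continuous-time Markov Process

We adopt the hypotheses of [**5**; Sect. 3]. Thus $X$ is a Hunt process with infinite lifetime, Lusin state space $E$, and Borel semigroup $(P_t)$. It has a stationary distribution $\pi$. With $T_B:=\inf\{t>0:X_t\in B\}$ and $T_z:=T_{\{z\}}$, it satisfies
$$
\mathbf P^x[T_z<\infty]=1,\qquad\forall x,z\in E.
\tag{3.1}
$$
There is a second process $\hat X$ on $E$ with these same properties, dual to $X$ in the sense that
$$
\pi(f\cdot P_tg)=\pi(g\cdot\hat P_tf)
\tag{3.2}
$$
for all $t>0$ and all bounded Borel $f,g$. Objects belonging to $\hat X$ carry a hat. Points may be regular or irregular.

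By right continuity, $X_{T_z}=z$ on $\{T_z<\infty\}$. Also, $\{(\omega,z):T_z(\omega)<t\}$ is the projection of a measurable subset of $]0,t[\,\times\Omega\times E$. So $(\omega,z)\mapsto T_z(\omega)$ is universally measurable, and Fubini's theorem applies to it.

**(3.3) Theorem** [**5**; Thm. (4.13)]**.** *For every $x\in E$, $\ K(x)=\kappa=\hat\kappa$. The common value may be $+\infty$.*

For $\alpha>0$ define the probability kernel
$$
R_\alpha f(x):=\mathbf E^x\int_0^\infty\alpha e^{-\alpha t}f(X_t)\,dt,
$$
and the functions
$$
\varphi_\alpha(x,z):=\mathbf E^x[e^{-\alpha T_z}],\qquad c_\alpha(z):=\mathbf E^\pi[e^{-\alpha T_z}],\qquad k_\alpha(z):=\frac{1-c_\alpha(z)}{\alpha},
$$
$$
K_\alpha(x):=\int_E\frac{1-\varphi_\alpha(x,z)}{\alpha}\,\pi(dz).
$$
By (3.1), $\varphi_\alpha$ and $c_\alpha$ take values in $]0,1]$. As $\alpha\downarrow0$ we have $(1-e^{-\alpha t})/\alpha=\int_0^te^{-\alpha s}\,ds\uparrow t$, so monotone convergence gives the pointwise limits
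$$
\varphi_\alpha\uparrow1,\qquad c_\alpha\uparrow1,\qquad k_\alpha(z)\uparrow\mathbf E^\pi[T_z],\qquad K_\alpha\uparrow K.
\tag{3.4}
$$

We need the two relations announced in (1.2). The inequality does not involve $\hat X$.

**(3.5) Lemma.** *For all $x\in E$, $\alpha>0$ and $f\ge0$, $\ c_\alpha(x)\,R_\alpha f(x)\le\pi(f)$.*

*Proof.* By stationarity and the strong Markov property at $T_x$,
$$
\pi(f)=\mathbf E^\pi\int_0^\infty\alpha e^{-\alpha t}f(X_t)\,dt\ \ge\ \mathbf E^\pi\int_{T_x}^\infty\alpha e^{-\alpha t}f(X_t)\,dt=c_\alpha(x)\,R_\alpha f(x).\qquad∎
$$

In particular $R_\alpha(x,\cdot)\ll\pi$, and likewise $\hat R_\alpha(x,\cdot)\ll\pi$. We may therefore use two textbook facts about dual processes, both of which are also used in [**5**]. First [**2**; VI(1.4)], there is a jointly measurable $u^\alpha(x,y)\ge0$, $\alpha$-excessive in $x$ and $\alpha$-co-excessive in $y$, such that
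$$
R_\alpha(x,dy)=\alpha u^\alpha(x,y)\,\pi(dy),\qquad\hat R_\alpha(y,dx)=\alpha u^\alpha(x,y)\,\pi(dx).
\tag{3.6}
$$
Second [**2**; VI(1.16)], Hunt's switching identity holds: for Borel $B$ and all $x,y\in E$,
$$
\mathbf E^x\big[e^{-\alpha T_B}u^\alpha(X_{T_B},y)\big]=\hat{\mathbf E}^y\big[e^{-\alpha\hat T_B}u^\alpha(x,\hat X_{\hat T_B})\big].
\tag{3.7}
$$

**(3.8) Lemma.** *For all $\alpha>0$ we have $c_\alpha=\hat c_\alpha$, and*
$$
\varphi_\alpha(x,z)\,\pi(dz)=c_\alpha(z)\,R_\alpha(x,dz),\qquad\forall x\in E.
\tag{3.9}
$$

*Proof.* For $B=\{z\}$, (3.7) reads $\varphi_\alpha(x,z)u^\alpha(z,y)=u^\alpha(x,z)\hat\varphi_\alpha(y,z)$. By (3.6), $\alpha u^\alpha$ has $\pi$-integral $1$ in either variable. Integration against $\alpha\,\pi(dy)$ therefore gives
$$
\varphi_\alpha(x,z)=\alpha u^\alpha(x,z)\,\hat c_\alpha(z).
\tag{3.10}
$$
A second integration, against $\pi(dx)$, gives $c_\alpha(z)=\hat c_\alpha(z)$. Now (3.10) and (3.6) yield (3.9). ∎

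*Proof of Theorem (3.3).* Fix $x\in E$. Since $\pi$ and $R_\alpha(x,\cdot)$ are probability measures, (3.9) gives
$$
K_\alpha(x)=\frac{1-R_\alpha c_\alpha(x)}{\alpha}=R_\alpha k_\alpha(x).
\tag{3.11}
$$
Moreover,
$$
\varphi_\alpha(x,z)\,\pi(dz)\ \le\ R_\alpha(x,dz)\ \le\ \frac{\pi(dz)}{c_\alpha(x)},
$$
on the left by (3.9) and $c_\alpha\le1$, on the right by Lemma (3.5). Integrate the positive function $k_\alpha$ against these three measures:
$$
\int_E\varphi_\alpha(x,z)\,k_\alpha(z)\,\pi(dz)\ \le\ K_\alpha(x)\ \le\ \frac{\pi(k_\alpha)}{c_\alpha(x)}.
\tag{3.12}
$$
Let $\alpha\downarrow0$. By (3.4) and monotone convergence, both outer terms tend to $\kappa$ in $[0,\infty]$, and the middle term tends to $K(x)$. Hence $K(x)=\kappa$. Finally $k_\alpha=\hat k_\alpha$ by Lemma (3.8), so $\kappa=\lim_{\alpha\downarrow0}\pi(k_\alpha)=\hat\kappa$. ∎

**(3.13) Remark.** Exchanging $X$ and $\hat X$ shows that $\hat K\equiv\kappa$ too. We also recover the evaluation in [**5**; Thm. (5.9)]. Suppose that all points are regular, and normalize the local time $L^x$ to have $\alpha$-potential $u^\alpha(\cdot,x)$. By the strong Markov property and (3.10),
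$$
\mathbf E^x\int_0^{T_y}e^{-\alpha t}\,dL^x_t=u^\alpha(x,x)-\varphi_\alpha(x,y)u^\alpha(y,x)=\frac{1-\varphi_\alpha(x,y)\varphi_\alpha(y,x)}{\alpha\,c_\alpha(x)}.
$$
Letting $\alpha\downarrow0$ gives $\mathbf E^x[L^x_{T_y}]=\mathbf E^x[T_y]+\mathbf E^y[T_x]$, an identity deduced in [**5**] from work of Eisenbaum and Kaspi [**4**]. Thus $\kappa=\frac12\iint\mathbf E^x[L^x_{T_y}]\,\pi(dx)\,\pi(dy)$.

## 4. Eliminating The Dual Process

The dual process entered the proof that $K\equiv\kappa$ only through (3.9). We now obtain (3.9) from Lemma (3.5) and quasi-left continuity, without (3.6) or (3.7). This extends the theorem of [**5**].

**(4.1) Theorem.** *Let $X$ be a Hunt process with infinite lifetime, Lusin state space $E$, and stationary distribution $\pi$, satisfying (3.1). Then $K(x)=\kappa$ for every $x\in E$.*

*Proof.* It is enough to prove (3.9). Fix $\alpha>0$, abbreviate $R_\alpha,\varphi_\alpha,c_\alpha$ to $R,\varphi,c$, and let $d$ be a metric for the topology of $E$.

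Suppose that $B$ is compact and that $c\ge b>0$ on $B$. Lemma (3.5) gives $R(w,B)\le\pi(B)/b$ for $w\in B$. The process spends no time in $B$ before $T_B$, and $X_{T_B}\in B$ when $T_B<\infty$. So
$$
R(x,B)=\mathbf E^x\big[e^{-\alpha T_B}R(X_{T_B},B)\big]\le\mathbf E^x[e^{-\alpha T_B}]\,\frac{\pi(B)}{b}.
\tag{4.2}
$$

By shrinking $B$ to a point we shall deduce that
$$
c(z)\,R(x,dz)\le\varphi(x,z)\,\pi(dz),\qquad\forall x\in E.
\tag{4.3}
$$
Fix $x$, and let $r$ be a density of $R(x,\cdot)$ with respect to $\pi$, which exists by Lemma (3.5). If (4.3) fails at $x$, there are rationals $a,b>0$ for which
$$
A:=\{z:\ r(z)\ge a,\ c(z)\ge b,\ \varphi(x,z)<ab\}
$$
has positive $\pi$-measure. By inner regularity, $A$ contains a compact set $B$ with $\pi(B)>0$, and we can arrange that either $x\notin B$ or $B=\{x\}$. Choose $z\in B$ in the support of $\pi|_B$, and put $B_n:=\{w\in B:d(w,z)\le1/n\}$. Then $R(x,B_n)\ge a\,\pi(B_n)>0$, so (4.2) gives
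$$
ab\le\mathbf E^x[e^{-\alpha T_{B_n}}],\qquad n\ge1.
\tag{4.4}
$$
The times $T_{B_n}$ increase to a limit $S\le T_z$, and in fact $S=T_z$, $\mathbf P^x$-a.s. This is trivial if $B=\{x\}$. Otherwise quasi-left continuity gives $X_S=\lim_nX_{T_{B_n}}=z\ne x$, whence $S>0$ and $S\ge T_z$. Letting $n\to\infty$ in (4.4) we get $ab\le\varphi(x,z)$, contrary to $z\in A$. This proves (4.3).

It remains to show that the two sides of (4.3) have the same total mass. These masses are
$$
G(x):=Rc(x)\quad\text{and}\quad F(x):=\int_E\varphi(x,z)\,\pi(dz).
$$
We have $G\le F\le1$, and $\pi(G)=\pi(c)=\pi(F)$ by stationarity and Fubini's theorem. So $F=G$, $\pi$-a.e. By Lemma (3.5), $R_\beta F=R_\beta G$ everywhere, for every $\beta>0$.

As $t\downarrow0$ we have $t+T_z\circ\theta_t\downarrow T_z$, where $\theta_t$ is the shift, and so $e^{-\alpha t}P_tF\uparrow F$. Also $e^{-\alpha t}P_tG=\int_t^\infty\alpha e^{-\alpha s}P_sc\,ds\uparrow G$. Consequently $R_\beta F\to F$ and $R_\beta G\to G$ pointwise as $\beta\to\infty$. Hence $F=G$ everywhere, and (4.3) is an equality. ∎

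**(4.5) Remark.** When $\hat X$ exists, the equality $\kappa=\hat\kappa$ can also be had without (3.6) or (3.7). Fix $z\in E$ and $t>0$, let $q$ range over the rationals in $[0,1]$, and put $D_z:=\inf\{s\ge0:X_s=z\}$. Right continuity, together with quasi-left continuity at the entry times of shrinking balls about $z$, shows that
$$
\{D_z\le t\}=\{\inf\nolimits_qd(X_{qt},z)=0\}\quad\text{a.s.}
$$
The same holds for $\hat X$. By (3.2) and the Markov property, $(X_{qt})_q$ under $\mathbf P^\pi$ has the law of $(\hat X_{(1-q)t})_q$ under $\hat{\mathbf P}^\pi$. So $D_z$ and $\hat D_z$ have the same law under these measures. By stationarity, $T_z=\lim_{s\downarrow0}(s+D_z\circ\theta_s)$ has that law too, as does $\hat T_z$. Thus $\mathbf E^\pi[T_z]=\hat{\mathbf E}^\pi[\hat T_z]$ for all $z$, and $\kappa=\hat\kappa$.

## 5. Example

**(5.1) Example.** Let $X$ be the age process of a renewal process whose lifetimes are uniform on $]0,1[$. This Hunt process on $E=[0,1[$ moves to the right at unit speed and jumps from $x$ to $0$ at rate $1/(1-x)$. It satisfies (3.1), and $\pi(dz)=2(1-z)\,dz$.

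The stationary process reversed in time moves to the left at unit speed, and it jumps at the predictable time when its left limit reaches $0$. It is therefore not quasi-left continuous, and $X$ has no Hunt dual. So $X$ falls outside Theorem (3.3), but Theorem (4.1) applies.

To check the conclusion, put $m(z):=(z-z^2/2)/(1-z)$. By Wald's identity, $\mathbf E^0[T_z]=m(z)$ for $z>0$. Since $\mathbf E^x[T_0]=(1-x)/2$,
$$
\mathbf E^x[T_z]=\begin{cases}m(z)-m(x),&x<z,\\[2pt] m(z)+(1-x)/2,&x\ge z.\end{cases}
$$
Integrating in $z$,
$$
K(x)=\pi(m)-m(x)(1-x)^2+\frac{1-x}{2}\,(2x-x^2)=\pi(m)=\frac23,\qquad\forall x\in[0,1[.
$$
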